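\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{examples}{Examples}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fractional Brownian particles with critical interactions]{On the mean-field limit of fractional Brownian particles with critical singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ particles in $\R^d$ that are driven by independent fractional Brownian motions of Hurst index $0<H<1$ and interact in mean field through a kernel $K$. The kernel lies in a scaling-invariant Morrey class, which contains the critical singularity $|x|^{1-\frac1H}$. No symmetry, sign or divergence condition is imposed. We show that if the Morrey norm of $K$ is below a threshold independent of $N$, then the particle system and the McKean--Vlasov equation have weak solutions for every initial law, that these are unique in law under an integrability condition, and that chaos propagates at an algebraic rate. For the Newtonian kernel this covers all $H\le\frac1d$, including the critical value. The proof moves the $L^p$ estimates for weakly form-bounded drifts from $\R^d$ to the path space.
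\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B^1,\dots,B^N$ be independent fractional Brownian motions in $\R^d$, $d\ge1$, of Hurst index $0<H<1$. We normalize them by the Mandelbrot--van Ness formula
$$
B^i_t=\int_{\R}\big(I_{H+\frac12}(t-u)-I_{H+\frac12}(-u)\big)dW^i_u,\qquad I_\nu(u):=\frac{u_+^{\nu-1}}{\Gamma(\nu)},
$$
where the $W^i$ are two-sided Brownian motions. Fix $T>0$ and Borel vector fields $b,K:[0,T]\times\R^d\to\R^d$, extended by zero to later times. We study the particle system
\begin{equation}\label{sys}
X^i_t=X^i_0+\int_0^t\Big[b(s,X^i_s)+\frac1N\sum_{j\ne i}K(s,X^i_s-X^j_s)\Big]ds+B^i_t,\quad 1\le i\le N,
\end{equation}
and its expected limit, the McKean--Vlasov equation
\begin{equation}\label{mv}
\bar X_t=\bar X_0+\int_0^t\big[b+K*\mu_s\big](s,\bar X_s)\,ds+B^1_t,\qquad \mu_s={\rm Law}(\bar X_s).
\end{equation}
A weak solution is a continuous pair $(X,B)$, adapted to a filtration $(\F_t)$, for which the integrals converge absolutely and the equation holds. It is required that, for every $t$, the process $B-\E[B\mid B_s,\,s\le t]$ be independent of $\F_t$. This is the usual notion of an $(\F_t)$-fractional Brownian motion.

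How singular can $K$ be if \eqref{sys} is to be well posed for all $N$ and to converge to \eqref{mv}? The scaling $X_t\mapsto r^{-H}X_{rt}$ preserves the noise and the fields that are homogeneous of degree $1-\frac1H$. A stronger singularity can destroy weak existence even for one particle \cite{BLM}. For $H\ne\frac12$ the known results stay strictly on the other side of this degree, and those on the mean-field limit stay far from it (see the discussion below). In this paper we reach the critical degree. We work with the following class.

\begin{definition*}
For a function $f\ge0$ on $\R^d$, let $[f]_R$ be the supremum of its averages over balls of radius $R$. Let $m>1$, $\delta>0$. We write $K\in\mathbf M^m_\delta$ if there is $0<r_0\le1$ such that
$$
\Big(\frac1r\int_t^{t+r}\big[|K(s,\cdot)|^m\big]_{r^H}ds\Big)^{\frac1m}\le\delta r^{H-1}\qquad\text{for all }t\ge0,\quad 0<r\le r_0.
$$
\end{definition*}

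\begin{examples}
1.~Let $H>\frac1{d+1}$ and $|K(t,x)|\le\kappa|x|^{1-\frac1H}$. Then $K\in\mathbf M^m_{C\kappa}$ for $1<m<\frac{dH}{1-H}$. The same is true if $K$ has norm $\kappa$ in $L^\infty_tL^{P,\infty}_x$, $P=\frac{dH}{1-H}$. For the Hardy-type kernel $\pm\kappa x|x|^{-\frac1H}$, decreasing $r_0$ does not decrease $\delta$.

2.~If $P=\frac{dH}{1-H}>1$ and $K\in C([0,T],L^P)$, then $K\in\mathbf M^P_\delta$ for every $\delta>0$.

3.~Let $K\in L^q_tL^P_x$, where $P>1$ and $\frac1q+\frac{Hd}P\le1-H$, with $q<\infty$ in case of equality. By H\"older's inequality, $K\in\mathbf M^m_\delta$ for $1<m<q\wedge P$ and every $\delta>0$.

4.~For time-independent $K$, the definition is the Morrey condition $[|K|^m]_R^{1/m}\le\delta R^{1-\frac1H}$ for small $R$. It allows singularities along submanifolds and fractal sets.
\end{examples}

We start from the method of Kinzebulatov and Madou \cite{KM}, who treat a weakly form-bounded drift $b$ with $\alpha$-stable noise. They bound the gradient of the resolvent pointwise by a fractional potential, so that only the first power of $|b|$ matters. They then split $|b|$ into two factors, and show that
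$$
|b|^{\frac1p}\big(\lambda+(-\Delta)^{\frac\alpha2}\big)^{-1+\frac1\alpha}|b|^{\frac1{p'}}
$$
has small norm in $L^p$, $p>1$. For a Hardy-type drift this operator is unbounded in $L^1$.

Fractional Brownian motion has no resolvent on $\R^d$. We prove the corresponding inequality in $L^p(dt\times\PP)$, for a fractional integral in time of conditional expectations; see \eqref{factor}. In this form the inequality does not need the drift to be a function of the position. It therefore applies to each difference $X^i-X^j$ separately, and the dimension $Nd$ never enters. This gives existence.

For uniqueness and for the limit $N\to\infty$, we estimate how an expectation responds to a displacement of one particle. We cut the displacement into dyadic tents. A tent has no lasting effect if the particle is decoupled from the others while the tent lasts. Decoupling one particle costs $O(\delta)$ on the scale of the tent, for every $N$. Moreover, up to a small smooth remainder, a tent is produced by a shift of $W^i$ on a bounded time interval. The $L^p$ inequality lets us sum these costs over the scales.

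Several ingredients come from elsewhere. The maximal function argument in Section \ref{occ_sect} is that of Hedberg and Adams \cite{He,A}; Adams-type estimates were applied to Morrey drifts in \cite{K1,Kr}. The summation over scales is in the spirit of \cite{C}. Testing independent copies against the backward evolution of the $N$-particle system is the duality idea of \cite{BDJ}. A comparison with a regularized equation is also the basis of the uniqueness proof in \cite{BM}.

\smallskip

We now describe the earlier results in more detail.

Let $H\neq\frac12$ and $N=1$. For $b\in C^\alpha$, strong well-posedness holds if $\alpha>1-\frac1{2H}$ \cite{CG}. Uniqueness in law holds if $\alpha>\frac12-\frac1{2H}$, $H<\frac12$ \cite{BM}. For $b\in L^P$, weak solutions exist if $\frac dP<\frac1H-1$ \cite{BLM}. This was extended to time-dependent drifts in \cite{BG}. Both papers leave the case of equality untreated. Under the strict inequality $\frac1q+\frac{Hd}P<1-H$, with $H<\frac12$ and further conditions needed for Girsanov's theorem, strong well-posedness was recently proved in \cite{BLMa}; see also \cite{GY}. None of these results applies to a Hardy-type drift.

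For $H\ne\frac12$ and $N\to\infty$, the closest result known to us is that of Galeati, L\^e and Mayorcas \cite{GLM}. For $K\in C^\alpha$, $\alpha>1-\frac1{2H}$, they prove propagation of chaos with the sharp rate $N^{-\frac12}$. For the Newtonian kernel their condition reads $H<\frac1{2d}$, while the critical value is $\frac1d$. See also \cite{Han} for an entropy approach and \cite{AGRT} for equation \eqref{mv}.

For $H=\frac12$ and $N=1$, critical drifts are well understood \cite{K1,Kr,RZ}. Particle systems with general critical kernels are constructed in \cite{K2}. Mean-field limits are known for subcritical kernels \cite{To,HRZ}, and for critical kernels with additional structure, such as the Biot--Savart and Keller--Segel kernels \cite{JW,BJW,FJ}. We are not aware of an earlier rate for general critical kernels and arbitrary initial laws, even when $H=\frac12$.

\medskip

\noindent\textbf{Notation.} Put $p':=\frac p{p-1}$. A field is called \emph{regular} if it is bounded together with its first two derivatives in $x$. For a field $K$, put $K^\lambda:=K\one_{|K|\le\lambda}$, and let $K^{\lambda,n}$ be the mollification of $K^\lambda$ in $x$ at scale $\frac1n$. If $K\in\mathbf M^m_\delta$, then $K^{\lambda,n}$ is a regular field in $\mathbf M^m_\delta$, with the same $r_0$.

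Set $B^{i,t}_s:=\int_t^{s\vee t}I_{H+\frac12}(s-u)dW^i_u$ and $B^{(t)}:=(B^{i,t})_{i\le N}$. The Mandelbrot--van Ness formula gives the following property of the noise of any weak solution:
\begin{equation}\label{cond}
\text{given $\F_t$, the process $B$ has the law of $Z+B^{(t)}$,}
\end{equation}
where $Z$ is a continuous process independent of $B^{(t)}$ and equal to $B$ on $[0,t]$.

\medskip

\noindent\textbf{Main results.} Throughout the paper we fix
$$
m>1,\qquad 1<p<\min\Big\{m,\,2,\,\frac1{1-H}\Big\},\qquad 0<\gamma<1-\frac1p .
$$
Constants $C$ depend only on $d,H,m,p,\gamma$. Constants $C_T$ may also depend on $T$ and $r_0$. Neither depends on $N$ or on the initial law.

\begin{theorem}\label{main}
There exists $\delta=\delta(d,H,m,p,\gamma)>0$ such that the following holds for all $b,K\in\mathbf M^m_\delta$.

{\rm(\textit{i})} For every $N\ge1$ and every initial law, \eqref{sys} has a weak solution such that, for all $i\ne j$,
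\begin{equation}\label{mom}
\E\int_0^T|b(s,X^i_s)|^pds\le C_T,\qquad \E\int_0^T|K(s,X^i_s-X^j_s)|^pds\le C_T .
\end{equation}

{\rm(\textit{ii})} For a given initial law, all weak solutions of \eqref{sys} for which the time integrals in \eqref{mom} are a.s.\,finite have the same law.

{\rm(\textit{iii})} For every initial law $\mu_0$, equation \eqref{mv} has a weak solution such that
\begin{equation}\label{mommv}
\E\int_0^T\big(|b(s,\bar X_s)|^p+|K(s,\bar X_s-\bar X'_s)|^p\big)ds<\infty,
\end{equation}
where $\bar X'$ is an independent copy of $\bar X$. All such solutions have the same law $\mu$ on $C([0,T],\R^d)$.

{\rm(\textit{iv})} Let $X$ be the solution from {\rm(\textit{i})} with initial law $\mu_0^{\otimes N}$. Then
$$
\Big|\E F(X)-\int F\,d\mu^{\otimes N}\Big|\le C_TN^{-\gamma}
$$
for every bounded $F$ such that $|F(y)-F(\tilde y)|\le\frac1N\sum_i\|y^i-\tilde y^i\|_{L^1(0,T)}$.
\end{theorem}

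In particular, if $|f|\le1$ and $f$ is $1$-Lipschitz on $L^1(0,T)$, then
$$
\E\Big|\frac1N\sum_if(X^i)-\int fd\mu\Big|\le C_TN^{-\gamma}.
$$

\begin{corollary}
Let $d\ge2$, $H\le\frac1d$, $0<\gamma<H$, $b=0$ and $|K(t,x)|\le\kappa|x|^{1-d}$. If $H=\frac1d$, assume that $\kappa\le\kappa_0(d,\gamma)$. Then {\rm(\textit{i})--(\textit{iv})} hold for a suitable $p>1$.
\end{corollary}

Indeed, take $\frac1{1-\gamma}<p<m<\frac1{1-H}$. Then $K\in\mathbf M^m_\delta$ with $\delta=C\kappa r_0^{1-Hd}$.

\begin{remark}
The law $\mu_0$ may be a Dirac mass, so that all particles start at one point. For $H\ne\frac12$, assertions (\textit{i}) and (\textit{ii}) for critical Morrey drifts appear to be new already when $N=1$.
\end{remark}

\begin{remark}
Some smallness is needed in general, as the Keller--Segel system shows for $H=\frac12$ \cite{FJ}. We do not compute the best $\delta$, and we do not claim that $\gamma$ is optimal. As in \cite{K1,Kr,RZ}, uniqueness is proved under an integrability condition on the solution. We do not treat pathwise uniqueness, the case $m=1$, or weakly form-bounded fields outside the Morrey class.
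\end{remark}

Assertions (\textit{ii}) and (\textit{iv}), and the uniqueness in (\textit{iii}), all follow from one stability estimate. Denote by $\mathbf b^i(s,X_s)$ the integrand in \eqref{sys}, and put $\eps_0:=p-1-p\gamma>0$.

\begin{proposition}\label{stab}
Let $\delta$ be sufficiently small, and let $b,K\in\mathbf M^m_\delta$ be regular and bounded by $\lambda\ge1$. Let $B$ be an $(\F_t)$-fractional Brownian motion, and let
$$
X_t=X_0+\int_0^t\mathfrak a_sds+B_t
$$
be adapted, with $\mathfrak a$ progressively measurable. Let $Y$ solve \eqref{sys} with the same $X_0$ and $B$. Then, for every stopping time $T'\le T$,
$$
|\E F(X)-\E F(Y)|\le2\|F\|_\infty\PP(T'<T)+C_T\lambda^{\eps_0}\sum_i\E\int_0^{T'}|\mathfrak a^i_s-\mathbf b^i(s,X_s)|ds
$$
whenever $F$ is bounded and $|F(y)-F(\tilde y)|\le\sum_i\|y^i-\tilde y^i\|_{L^1(0,T)}$.
\end{proposition}

\tableofcontents

\section{Occupation estimates}\label{occ_sect}

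In this section and the next, $b,K\in\mathbf M^m_\delta$ are regular, and $(\F_s)$ is the filtration of $W$ unless stated otherwise.

\textbf{1.~}We first embed \eqref{sys} in a family that is closed under conditioning and under decoupling of particles.

A \emph{bond} is a pair $e=(i,j)$ with $1\le i\le N$, $0\le j\le N$, $i\ne j$. The index $0$ is not a particle; it stands for the origin. Put $y^0:=0$, $y^e:=y^i-y^j$, and
$$
(c_e,K_e):=(1,b)\ \text{ if }j=0,\qquad (c_e,K_e):=(\tfrac1N,K)\ \text{ if }j\ge1 .
$$
The bonds containing a given particle have total weight $\sum c_e\le3$.

A \emph{system} $\Sigma=(t,z,\tau,a)$ consists of a present time $t\ge0$, a continuous path $z$ in $\R^{Nd}$, birth times $\tau_1,\dots,\tau_N\ge t$, and Borel switches $a_e:[0,\infty[\to\{0,1\}$. We require that $a_e$ vanish until all particles of $e$ are born. The solution $X=S_a\omega$ of $\Sigma$ is defined by
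$$
\omega^i:=z^i+B^{i,\tau_i},\qquad X^i=\omega^i+\psi^i,\qquad \psi^i_s=\int_0^s\sum_{e=(i,j)}c_ea_e(u)K_e(u,X^e_u)\,du .
$$
Let $s\ge t$. Given $\F_s$, the process $X$ is the solution of the \emph{restarted} system
$$
\Sigma_s:=(s,\hat z,\tau\vee s,a\one_{[s,\infty[}),
$$
where the $\F_s$-measurable path $\hat z$ is defined by $\hat z^i+B^{i,\tau_i\vee s}=\omega^i+\psi^i_{\cdot\wedge s}$.

\textbf{2.~}Let $Q_r$ be the convolution in $x$ with the probability density $cr^{-Hd}\exp(-|x|/r^H)$. In Appendix \ref{app_max} we construct a function $V$ with $|b|+|K|\le V\le\sup(|b|+|K|)$ and two further properties. First, for every measurable path $y$,
\begin{equation}\label{V1}
\frac1\ell\int_{u+\ell/2}^{u+\ell}Q_{s-u}V^q(s,y_s)\,ds\le C(\delta\ell^{H-1})^q,\qquad \ell\le r_0,\quad 1\le q\le m .
\end{equation}
Second,
\begin{equation}\label{V2}
Q_rV^q(s,y)\le C_AV^q(s,y')\qquad\text{if }|y-y'|\le Ar^H,\quad 1\le q\le p .
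\end{equation}

Let $\tau_e$ be the earliest birth time of a particle of $e$. Define
$$
J_e(\Sigma,r):=\E\int_t^{t+r}\one_{s>\tau_e}V^p(s,X^e_s)\,ds,\qquad J_i:=\sum_{e\ni i}c_eJ_e\quad(i\ge1),\qquad J_0:=0 .
$$
Define $J^\circ_e$ and $J^\circ_i$ in the same way, with $\omega$ in place of $X$. They do not depend on the switches.

\begin{proposition}\label{occ}
If $\delta$ is sufficiently small, then for every system and every $r\le r_0$

{\rm($\mathbf a$)} $J_e+J_e^\circ\le C\delta^pr^{1-p(1-H)}$,

{\rm($\mathbf b$)} $J^\circ_e\le CJ_e$,

{\rm($\mathbf c$)} $J_i\le C\big(J^\circ_i+\frac1N\sum_kJ^\circ_k\big)$.
\end{proposition}

\begin{proof}
We first prove the assertions for $r\le R$, where $R\le r_0$, under the hypothesis
\begin{equation}\label{ind}
\E\int_t^{t+r}|\dot\psi^i_s|ds\le2r^H\qquad\text{for all }\Sigma,\ i\text{ and }r\le R .
\end{equation}

Step 1. Fix $e=(i,j)$ and $\tau_e\le u<s\le t+r$. We can write $\omega^e_s+\psi^e_u$ as the sum of an $\F_u$-measurable vector $Y_{u,s}$ and an independent centred isotropic Gaussian vector. At least one particle of $e$ is born by time $u$, so the variance of the latter is comparable to $(s-u)^{2H}$. Let $\mathcal P_{u,s}$ be the convolution with its law. For $f\ge0$,
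$$
\mathcal P_{u,s}f+(s-u)^H|\nabla\mathcal P_{u,s}f|\le CQ_{s-u}f .
$$
Differentiating $f(\omega^e_s+\psi^e_u)$ in $u$ and conditioning on $\F_u$, we obtain
$$
\E f(X^e_s)=\E f(\omega^e_s)+\int_{\tau_e}^s\E\big[\dot\psi^e_u\cdot\nabla\mathcal P_{u,s}f(Y_{u,s})\big]du .
$$
This holds for smooth $f$. It extends to bounded Borel $f$, since $\dot\psi$ is bounded and $H<1$. Taking $f=V^p(s,\cdot)$ and integrating in $s$, we get
\begin{equation}\label{duh}
J_e\le J^\circ_e+C\,\E\int_{\tau_e}^{t+r}|\dot\psi^e_u|\,\mathcal I_u\,du,\qquad
\mathcal I_u:=\int_u^{t+r}\frac{Q_{s-u}V^p(s,Y_{u,s})}{(s-u)^H}\,ds .
\end{equation}
(If $\tau_e\ge t+r$, then $J_e=J_e^\circ=0$ and there is nothing to estimate.) Summing \eqref{V1} over dyadic $\ell\le r$ and using $p(1-H)<1$, we obtain the bound ($\mathbf a$) for $J^\circ_e$.

Step 2. By \eqref{ind} for $\Sigma_u$, we have $|X^e_s-Y_{u,s}|\le C(s-u)^H$ with conditional probability at least $\frac12$. Hence \eqref{V2} gives
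\begin{equation}\label{fwd}
Q_{s-u}V^q(s,Y_{u,s})\le C\,\E\big[V^q(s,X^e_s)\mid\F_u\big],\qquad 1\le q\le p .
\end{equation}
The case $u=\tau_e$, $q=p$ gives ($\mathbf b$).

Step 3. Choose $1<p_0<p$ so close to $p$ that $p=(1-\theta)p_0+\theta m$ with $\theta m<1$. Take the Hardy--Littlewood maximal function of
$$
s\mapsto V^{p_0}(s,X^e_s)\one_{\tau_e<s\le t+r}
$$
at the point $u$, and let $\mathcal M_u$ be its conditional expectation given $\F_u$. By Jensen's inequality and the maximal theorem,
$$
\E\int\mathcal M_u^{p/p_0}du\le CJ_e .
$$
For $\ell=2^{-n}r$, $n\ge0$, put $x:=\delta\ell^{H-1}$ and
$$
A_q:=\frac1\ell\int_{u+\ell/2}^{u+\ell}\one_{s\le t+r}\,Q_{s-u}V^q(s,Y_{u,s})\,ds .
$$
By \eqref{fwd}, $A_{p_0}\le C\mathcal M_u$. By \eqref{V1}, $A_p\le Cx^p$ and $A_m\le Cx^m$. By H\"older's inequality, also $A_p\le C\mathcal M_u^{1-\theta}x^{\theta m}$. Since $\ell^{1-H}=\delta/x$,
$$
\mathcal I_u\le C\sum_\ell\ell^{1-H}A_p\le C\delta\sum_\ell\min\big\{x^{p-1},\,\mathcal M_u^{1-\theta}x^{\theta m-1}\big\}\le C\delta\,\mathcal M_u^{\frac{p-1}{p_0}} .
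$$
In the last step we split the sum at $x=\mathcal M_u^{1/p_0}$, which leaves two geometric series. Thus
\begin{equation}\label{factor}
\Big(\E\int_{\tau_e}^{t+r}\mathcal I_u^{p'}du\Big)^{\frac1{p'}}\le C\delta\,J_e^{\frac1{p'}} .
\end{equation}
This is the path-space counterpart of the operator bound from \cite{KM}.

Step 4. By Jensen's inequality, $\E\int_t^{t+r}|\dot\psi^e_u|^pdu\le C(J_i+J_j)$. So \eqref{duh} and \eqref{factor} give
$$
J_e\le J_e^\circ+C\delta(J_i+J_j)^{\frac1p}J_e^{\frac1{p'}} .
$$
All these quantities are finite, because $V$ is bounded. By Young's inequality,
$$
J_e\le2J^\circ_e+C\delta^p(J_i+J_j).
$$
Taking the maximum over $e$, we get ($\mathbf a$) for small $\delta$. Summing over $e\ni i$ with weights $c_e$, we get
$$
J_i\le2J^\circ_i+C\delta^p\Big(J_i+\frac1N\sum_kJ_k\Big).
$$
Averaging over $i$ bounds $\frac1N\sum_k J_k$ by $\frac4N\sum_k J_k^\circ$, and ($\mathbf c$) follows.

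Step 5. It remains to remove \eqref{ind}. It holds for small $R$, since $b$ and $K$ are bounded. If it holds for some $R\le r_0$, then by ($\mathbf a$) its left side is at most
$$
Cr^{\frac1{p'}}J_i^{\frac1p}\le C\delta r^H\le r^H,\qquad r\le R .
$$
Restarting at the midpoint of the interval, we obtain \eqref{ind} for $2R$. After finitely many doublings we reach $r_0$.
\end{proof}

\section{Proof of Proposition \ref{stab}}

\textbf{1.~}We may assume that $F$ is a smooth function, with bounded derivatives, of finitely many integrals of the path. Indeed, replace $y$ by its averages over a fine partition of $[0,T]$, and mollify in these variables. This increases neither $\|F\|_\infty$ nor the Lipschitz constant.

Put $\Phi_a:=F\circ S_a$. By Gronwall's lemma, $\Phi_a$ is continuously differentiable on $L^2(0,T)$, and
\begin{equation}\label{crude}
|D\Phi_a(\omega)[h]|\le C_*\|h\|_{L^1(0,T)} .
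\end{equation}
Here $C_*$ depends on $N$ and on the derivatives of $b$ and $K$, but not on $a$ or $\omega$. It will be used only qualitatively.

Suppose that $h$ has only its $i$-th component non-zero, and is supported in a time interval on which all bonds containing $i$ are off. Then $S_a(\omega+h)=S_a\omega+h$, and so
\begin{equation}\label{direct}
|D\Phi_a(\omega)[h]|\le\|h\|_{L^1(0,T)} .
\end{equation}

Let $\Sigma$ be a system with $\tau_i=t$. Let $h$ be a scalar function vanishing on $]-\infty,0]$. Define the \emph{response} $G_i(\Sigma,h)\in\R^d$ by
$$
G_i(\Sigma,h)\cdot w:=\E\,D\Phi_a(\omega)\big[h(\cdot-t)w^{(i)}\big],\qquad w\in\R^d,
$$
where $w^{(i)}\in\R^{Nd}$ has $w$ as its $i$-th component and zeros elsewhere. The response vanishes if $t\ge T$. We use three profiles: the step $\one:=\one_{]0,\infty[}$, the ramp $\chi_r(u):=\min\{u_+/r,1\}$, and the tent $\beta_r:=\chi_r-\chi_{2r}$. The tent is supported in $[0,2r]$, and
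$$
\|\beta_r\|_{L^1(\R)}\le r,\qquad \|\beta_r\|_{L^1(0,T)}\le\min\{r,T^2/r\}.
$$

Set
$$
q:=2p',\quad \zeta:=\frac{1-H}{4q},\quad \eps:=\min\Big\{\frac\zeta2,\frac H2,(1-H)\eps_0\Big\},\quad L:=\delta^{-\frac12},
$$
and assume $L\ge8$. Put $\varpi(t):=\exp(-t/r_0)$. We measure the local strength of the interactions by
$$
\varphi_i(\Sigma,\ell):=\delta^{-1}\ell^{1-H-\frac1p}\Big(J^\circ_i(\Sigma,\ell)+\frac1N\sum_kJ^\circ_k(\Sigma,\ell)\Big)^{\frac1p}\qquad\text{for }\ell\le r_0,
$$
and put $\varphi_i:=1$ for $\ell>r_0$. By Proposition \ref{occ}($\mathbf a$), $\varphi_i\le C$.

Let $\K_0:=(1+T)^2\exp(T/r_0)$. Let $\K$ be the least constant $\K\ge\K_0$ such that
\begin{equation}\label{Kdef}
|G_i(\Sigma,\beta_r)|\le\K\,\varpi(t)\,r^{-\eps}\vartheta,\qquad \vartheta:=\frac{Lr}\ell+\Big(\frac\ell{Lr}\Big)^H\varphi_i(\Sigma,\ell),
\end{equation}
for all systems $\Sigma$, all $i$ with $\tau_i=t$, all $r>0$ and all $\ell\ge Lr$. Since $\vartheta\ge r\wedge1$, we have
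\begin{equation}\label{K0}
\|\beta_r\|_{L^1(0,T)}\le\K_0\,\varpi(t)\,r^{-\eps}\vartheta\qquad\text{for }t\le T .
\end{equation}
Together with \eqref{crude}, this shows that $\K<\infty$.

\textbf{2.~}We draw two consequences from \eqref{Kdef}.

First, $\chi_r=\sum_{n\ge0}\beta_{2^nr}$ in $L^1(0,T)$. Apply \eqref{Kdef} to each tent, with $\ell$ equal to $L$ times its scale. Conditioning on $\F_{t+s}$ also allows us to delay the ramp. We obtain
\begin{equation}\label{ramp}
|G_i(\Sigma,\chi_r(\cdot-s))|\le C\K\,\varpi(t)\,r^{-\eps},\qquad r>0,\quad s\ge0 .
\end{equation}

Second, let $v\le r_0$ and write $\one=\chi_{v/L}+\sum_{n\ge1}\beta_{2^{-n}v/L}$. For the $n$-th tent, use \eqref{Kdef} with $\ell=\ell_n:=2^{-n(1-\zeta)}v$. Then $\vartheta=2^{-n\zeta}+2^{n\zeta H}\varphi_i(\Sigma,\ell_n)$. Since $\eps\le\frac\zeta2$, we get
\begin{equation}\label{step}
\begin{gathered}
|G_i(\Sigma,\one)|\le C\K\,\varpi(t)\Big(\frac vL\Big)^{-\eps}\Theta_i(\Sigma,v),\\
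\Theta_i(\Sigma,v):=1+\sum_{n\ge1}2^{\frac32n\zeta}\varphi_i(\Sigma,\ell_n).
\end{gathered}
\end{equation}

\begin{lemma}\label{key}
If $\delta$ is sufficiently small, then $\K\le2\K_0$.
\end{lemma}

\begin{proof}
Fix $\Sigma$, $i$, $r$, $\ell$ as in \eqref{Kdef}, with $t<T$, and a unit vector $w$. Put $t_1:=t+\frac\ell2$ and $t_2:=t+\ell$. Let $a'$ be obtained from $a$ by switching off all bonds containing $i$ on $[t,t_2]$. Put $\Sigma':=(t,z,\tau,a')$.

Step 1 (integration by parts). Lemma \ref{param}, applied with $\ell/4$, gives
$$
\beta_r=I_{H+\frac12}*g+h .
$$
Here $g$ is supported in $[0,\frac\ell2]$, $\|g\|_2\le Cr^{-H}$, and $h$ is a superposition of delayed ramps of width at least $\frac\ell8$, of total weight at most $Cr/\ell$. Put
$$
\xi:=\int_t^{t_1}g(u-t)\,w\cdot dW^i_u .
$$
Gaussian integration by parts gives $G_i(\Sigma,I_{H+\frac12}*g)\cdot w=\E[\Phi_a(\omega)\xi]$, and likewise for $\Sigma'$. Therefore
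$$
G_i(\Sigma,\beta_r)\cdot w=\big(G_i(\Sigma',\beta_r)+G_i(\Sigma,h)-G_i(\Sigma',h)\big)\cdot w+\mathcal E,
$$
where $\mathcal E:=\E\big[(\Phi_a(\omega)-\Phi_{a'}(\omega))\xi\big]$. We bound the first term by \eqref{direct} and \eqref{K0}, and the next two by \eqref{ramp}. This gives
\begin{equation}\label{s1}
|G_i(\Sigma,\beta_r)\cdot w|\le\varpi(t)\,r^{-\eps}\Big(\K_0\vartheta+C\K\frac r\ell\Big)+|\mathcal E| .
\end{equation}

Step 2 (the cost of decoupling). Let $X=\omega+\psi$ be the solution of $\Sigma$. Let $\rho$ be the part of $\psi$ produced on $[t,t_2]$ by the bonds containing $i$. Then $X=S_{a'}(\omega+\rho)$, and so
$$
\Phi_a(\omega)-\Phi_{a'}(\omega)=\int_t^{t_2}D\Phi_{a'}(\omega+\rho_{\cdot\wedge s})\big[\dot\rho_s\one_{]s,\infty[}\big]ds .
$$
We condition the integrand on
$$
\G_s:=\F_s\vee\sigma(W^i_u,\ u\le t_1).
$$
Both $\xi$ and $\dot\rho_s$ are $\G_s$-measurable. For $\tilde h$ vanishing on $[0,s]$,
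$$
S_{a'}(\omega+\rho_{\cdot\wedge s}+\tilde h)=S_{a'\one_{[s,\infty[}}(\omega+\psi_{\cdot\wedge s}+\tilde h).
$$
Given $\G_s$, the path $\omega+\psi_{\cdot\wedge s}$ is the input of a system
$$
\Sigma'_s:=(s,z',\tau',a'\one_{[s,\infty[}),\qquad \tau'_i:=t_1\vee s,\qquad \tau'_k:=\tau_k\vee s\quad(k\ne i),
$$
with a $\G_s$-measurable path $z'$. This is indeed a system, because the bonds containing $i$ are off until $t_2$. Birth times were introduced to allow this conditioning.

Put $v:=\ell\wedge r_0$. Consider a bond $e=(j,k)$ that contains $i$ and has $a_e(s)=1$. Its contribution to $\dot\rho_s$ moves particle $j$. There are two cases.

If $j\ne i$ or $s\ge t_1$, then $\tau'_j=s$. The conditional response to the step is then $G_j(\Sigma'_s,\one)$, and \eqref{step} applies.

If $j=i$ and $s<t_1$, write $\one_{]s,\infty[}$ as $\chi_{\ell/2}(\cdot-t_1)$ plus a function supported in $[s,t_2]$ and bounded by $1$. For the ramp, condition further on $\F_{t_1}$ and use \eqref{ramp}. For the remainder use \eqref{direct}, which gives the bound $T\one_{s<T}\le\K_0\varpi(s)$.

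In both cases the conditional response is at most $C\K\varpi(s)(v/L)^{-\eps}\Theta_j(\Sigma'_s,v)$. Writing $j(e)$ for the first index of $e$, we conclude that
\begin{equation}\label{s2}
|\mathcal E|\le C\K\Big(\frac vL\Big)^{-\eps}\sum_{e\ni i}c_e\,\E\int_t^{t_2}\varpi(s)\,|\xi|\,a_e(s)|K_e(s,X^e_s)|\,\Theta_{j(e)}(\Sigma'_s,v)\,ds .
\end{equation}

Step 3 (moments of $\Theta$). Let $\Delta\subset[t,t_2]$ be an interval of length at most $v$. We claim that, for every particle $j$,
\begin{equation}\label{s3}
\E\int_\Delta\Theta_j(\Sigma'_s,v)^q\,ds\le Cv .
\end{equation}
Let $\ell'\le v$, and let $e$ be any bond. Since $\tau'\ge\tau\vee s$, the tower property and Proposition \ref{occ}($\mathbf b$) give
$$
\E J^\circ_e(\Sigma'_s,\ell')\le\E J^\circ_e(\Sigma_s,\ell')\le C\,\E\int_s^{s+\ell'}\one_{u>\tau_e}V^p(u,X^e_u)\,du .
$$
Integrate over $s\in\Delta$ and apply Proposition \ref{occ}($\mathbf a$) to restarted systems. The result is at most $C\ell'\delta^pv^{1-p(1-H)}$. Since $\varphi_j\le C$ and $q\ge p$, it follows that
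$$
\frac1v\,\E\int_\Delta\varphi_j(\Sigma'_s,\ell')^qds\le\frac Cv\,\E\int_\Delta\varphi_j(\Sigma'_s,\ell')^pds\le C\Big(\frac{\ell'}v\Big)^{p(1-H)} .
$$
For $\ell'=\ell_n$, the $q$-th root of the right side is at most $C2^{-3n\zeta}$, because $(1-\zeta)p(1-H)/q\ge3\zeta$. Minkowski's inequality now gives \eqref{s3}.

Step 4 (absorption). Cut $[t,t_2]$ into consecutive intervals $\Delta$ of length $v$, the last one possibly shorter. On each of them,
$$
\Big(\sum_{e\ni i}c_e\,\E\int_\Delta a_e(s)|K_e(s,X^e_s)|^pds\Big)^{\frac1p}\le C\delta\,\varphi_i(\Sigma,\ell)\,v^{\frac1p-1+H} .
$$
If $\ell\le r_0$, there is a single interval and this is Proposition \ref{occ}($\mathbf c$). If $\ell>r_0$, it follows from Proposition \ref{occ}($\mathbf a$).

Apply H\"older's inequality in \eqref{s2} on each $\Delta$, with exponents $\frac1p+\frac1q+\frac1q=1$. Use \eqref{s3} and $\|\xi\|_{L^q(\PP)}\le Cr^{-H}$. If there are several intervals, then $v=r_0$, and the values of $\varpi$ at their left endpoints form a geometric sequence with ratio $\exp(-1)$. Hence
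$$
|\mathcal E|\le C\K\,\varpi(t)\Big(\frac vL\Big)^{-\eps}\delta\Big(\frac vr\Big)^H\varphi_i(\Sigma,\ell)\le C\K\,\varpi(t)\,r^{-\eps}\,\delta\Big(\frac\ell r\Big)^H\varphi_i(\Sigma,\ell).
$$
In the second inequality we used $\eps<H$, $v\le\ell$ and $\ell\ge Lr$.

Since $L=\delta^{-\frac12}$, we have $\frac r\ell+\delta(\frac\ell r)^H\varphi_i\le\sqrt\delta\,\vartheta$. So \eqref{s1} shows that \eqref{Kdef} holds with the constant $\K_0+C\sqrt\delta\,\K$. By the minimality and finiteness of $\K$, we get $\K\le2\K_0$ as soon as $C\sqrt\delta\le\frac12$.
\end{proof}

\textbf{3.~}We now fix $\delta$ and complete the proof of Proposition \ref{stab}. Since $V\le2\lambda$, we have $\varphi_i(\Sigma,\ell)\le C\delta^{-1}\lambda\ell^{1-H}$ for $\ell\le r_0$. Take
$$
v:=\min\big\{r_0,(\delta/\lambda)^{\frac1{1-H}}\big\}.
$$
Then $\varphi_i(\Sigma,\ell_n)\le C(\ell_n/v)^{1-H}\le C2^{-3n\zeta}$, and so $\Theta_i(\Sigma,v)\le C$. By \eqref{step} and Lemma \ref{key}, for every system with $\tau_i=t$,
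\begin{equation}\label{grad}
|G_i(\Sigma,\one)|\le C_T\lambda^{\frac\eps{1-H}}\le C_T\lambda^{\eps_0} .
\end{equation}

Return to the filtration of Proposition \ref{stab}. Let $S$ be the solution map with all bonds on, and $\Phi:=F\circ S$. Put
$$
\rho_t:=\int_0^{t\wedge T'}\big(\mathfrak a_s-\mathbf b(s,X_s)\big)ds .
$$
Then $Y=S(X_0+B)$, and $X=S(X_0+B+\rho)$ on the event $\{T'=T\}$. Moreover,
$$
\Phi(X_0+B+\rho)-\Phi(X_0+B)=\int_0^TD\Phi(X_0+B+\rho_{\cdot\wedge s})\big[\dot\rho_s\one_{]s,\infty[}\big]ds .
$$
Condition the integrand on $\F_s$ and use \eqref{cond}. As in Step 2 above, the drift accumulated before time $s$ can be included in the path $z$. So the conditional expectation is an average of the quantities $\sum_iG_i(\Sigma,\one)\cdot\dot\rho^i_s$, over systems $\Sigma$ in which all particles are born at the present time $s$. Now \eqref{grad} gives Proposition \ref{stab}. \qed

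\section{Proof of Theorem \ref{main}(\textit{i}), (\textit{ii})}\label{sect_ex}

We take $\delta$ so small that Propositions \ref{stab} and \ref{occ} hold with $2\delta$.

(\textit{i}) Let $X^n$ be the solution of \eqref{sys} with the regular fields $b_n:=b^{n,n}$ and $K_n:=K^{n,n}$. These converge to $b$ and $K$ in $L^1_{\rm loc}$. Use \eqref{cond} with $t=0$, and apply Proposition \ref{occ}($\mathbf a$) on consecutive intervals of length $r_0$. For every bond $e$ we get
\begin{equation}\label{unif}
\E\int_0^T|K_{n,e}(s,X^{n,e}_s)|^pds\le C_T .
\end{equation}
So the drift parts of the $X^n$ are bounded in $L^p(\Omega,W^{1,p})$, and the laws of $(X^n,B)$ are tight. Passing to a subsequence and using the Skorokhod representation, we may assume that $(X^n,B^n)\to(X,B)$ uniformly a.s.

We claim that
\begin{equation}\label{conv}
K_{n,e}(s,X^{n,e}_s)\to K_e(s,X^e_s)\qquad\text{in }L^1(ds\times\PP).
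\end{equation}
By \eqref{unif}, it suffices to prove convergence in measure. By Lemma \ref{kry}, the expected occupation measures of $(s,X^{n,e}_s)$ are uniformly absolutely continuous with respect to Lebesgue measure. The same bound holds for their limit, and they are tight. Given $\eta>0$ and a large ball, choose a continuous field $\tilde K$ such that, on this ball, $|K_e-\tilde K|\le\eta$ outside a set of small Lebesgue measure. For large $n$, the same holds for $K_{n,e}$, with $2\eta$ in place of $\eta$. The exceptional sets and the complement of the ball have uniformly small occupation measure, while $\tilde K(s,X^{n,e}_s)\to\tilde K(s,X^e_s)$. This proves \eqref{conv}.

By \eqref{conv}, the pair $(X,B)$ satisfies \eqref{sys}. Fatou's lemma gives \eqref{mom}. Finally, $B^n-\E[B^n\mid B^n_s,\,s\le t]$ is a fixed measurable function of $B^n$, and it is independent of $(X^n,B^n)|_{[0,t]}$. The law of $B^n$ does not depend on $n$, so by Lusin's theorem this independence passes to the limit. Thus $(X,B)$ is a weak solution with respect to its own filtration.

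\smallskip

(\textit{ii}) Let $X$ be a solution as in the statement. Let $T_R$ be the first time at which $\sum_e\int_0^t|K_e(s,X^e_s)|^pds$ reaches $R$, or $T$ if there is no such time. Then $\PP(T_R<T)\to0$ as $R\to\infty$.

Let $Y^{\lambda,n}$ solve \eqref{sys} with the fields $b^{\lambda,n}$ and $K^{\lambda,n}$. Its law depends only on $\lambda$, $n$ and the initial law. We have
$$
|K_e-K_e^\lambda|\le\lambda^{1-p}|K_e|^p .
$$
Also, $K_e^{\lambda,n}\to K_e^\lambda$ boundedly a.e.\,as $n\to\infty$. By Lemma \ref{kry}, the process $(s,X^e_s)$ spends no time in null sets before $T_R$. So Proposition \ref{stab} gives, for $F$ as in that proposition,
$$
\limsup_{n}|\E F(X)-\E F(Y^{\lambda,n})|\le2\|F\|_\infty\PP(T_R<T)+C_TR\lambda^{-p\gamma} .
$$
Let $\tilde X$ be a second solution with the same initial law. It satisfies the same estimate. Subtract, let $\lambda\to\infty$, and then let $R\to\infty$. We obtain $\E F(X)=\E F(\tilde X)$. Such functions $F$ determine the law. \qed

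\section{Proof of Theorem \ref{main}(\textit{iii}), (\textit{iv})}

\textbf{1.~}We first construct a solution of \eqref{mv}. For the regular fields $b_n$ and $K_n$, the equation has a strong solution $\bar X^n$ by Picard iteration \cite{Sz}. Denote its marginals by $\mu^n_s$.

By Jensen's inequality, the regular field $b_n+K_n*\mu^n_s$ belongs to $\mathbf M^m_{2\delta}$. Two independent copies $\bar X^n$, $\bar X'^n$ form a two-particle system with this external field and with kernel $K_n$, in which the bonds $(1,2)$ and $(2,1)$ are off. Proposition \ref{occ}($\mathbf a$) applies to every bond, whether it is on or off. Hence
$$
\E\int_0^T\Big(\big|[b_n+K_n*\mu^n_s](s,\bar X^n_s)\big|^p+|K_n(s,\bar X^n_s-\bar X'^n_s)|^p\Big)ds\le C_T .
$$
By Jensen's inequality again, the same bound holds for $|b_n(s,\bar X^n_s)|^p$.

As in Section \ref{sect_ex}, we may assume that $(\bar X^n,B^n)$ converges a.s.\,on some space $\Omega$. Realize the two copies on $\Omega\times\Omega$. The proof of \eqref{conv} applies to $b_n(s,\bar X^n_s)$ and to $K_n(s,\bar X^n_s-\bar X'^n_s)$. Integrating over the second factor, we get
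$$
K_n*\mu^n_s(s,\bar X^n_s)\to K*\mu_s(s,\bar X_s)\qquad\text{in }L^1(ds\times\PP).
$$
So the limit is a weak solution of \eqref{mv}, and the expectation in \eqref{mommv} is at most $C_T$.

\textbf{2.~}Now let $\bar X$ be any weak solution of \eqref{mv} with initial law $\mu_0$ that satisfies \eqref{mommv}. Denote the expectation in \eqref{mommv} by $A$, and the law of $\bar X$ by $\mu$. Let $\bar{\mathbf X}=(\bar X^1,\dots,\bar X^N)$ consist of independent copies, with the product filtration. Let $X$ and $F$ be as in (\textit{iv}), and take
$$
\lambda:=N^{\frac1p}.
$$
We apply Proposition \ref{stab} to $NF$, with $T'=T$ and the fields $b^{\lambda,n}$, $K^{\lambda,n}$. For $X$, the bounds \eqref{mom} give, as in Section \ref{sect_ex},
\begin{equation}\label{one}
\limsup_n|\E F(X)-\E F(Y^{\lambda,n})|\le C_T\lambda^{\eps_0+1-p}=C_TN^{-\gamma}.
\end{equation}

For $\bar{\mathbf X}$, the mollification error again vanishes as $n\to\infty$. The remaining discrepancy in the $i$-th drift is the sum of
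$$
(b-b^\lambda)(s,\bar X^i_s)+(K-K^\lambda)*\mu_s(s,\bar X^i_s)
$$
and
$$
D^i_s:=K^\lambda*\mu_s(s,\bar X^i_s)-\frac1N\sum_{j\ne i}K^\lambda(s,\bar X^i_s-\bar X^j_s).
$$
The first has norm at most $A\lambda^{1-p}$ in $L^1(ds\times\PP)$. Given $\bar X^i$, the terms of the sum in $D^i_s$ are independent, with mean $K^\lambda*\mu_s(s,\bar X^i_s)$. Since $|K^\lambda|^2\le\lambda^{2-p}|K|^p$,
$$
\E\int_0^T|D^i_s|ds\le2N^{-\frac12}\lambda^{1-\frac p2}\sqrt{TA}=2\lambda^{1-p}\sqrt{TA}.
$$
Therefore \eqref{one} also holds for $\bar{\mathbf X}$, with $C_T(1+A)$ in place of $C_T$. Combining the two estimates, we obtain
\begin{equation}\label{two}
\Big|\E F(X)-\int Fd\mu^{\otimes N}\Big|\le C_T(1+A)N^{-\gamma}.
\end{equation}

Take $F(y)=\frac1N\sum_if(y^i)$, where $f$ is bounded and $1$-Lipschitz on $L^1(0,T)$. By \eqref{two},
$$
\int fd\mu=\lim_{N\to\infty}\E\,\frac1N\sum_if(X^i).
$$
The right side does not depend on the choice of $\bar X$. This proves the uniqueness in (\textit{iii}). For the solution constructed in part \textbf{1} we have $A\le C_T$, so \eqref{two} is (\textit{iv}). \qed

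\appendix

\section{The majorant $V$}\label{app_max}

Let $M$ be the uncentred maximal operator in $x$. Fix $p<m_0<m$, and put
$$
f:=|b|+|K|,\qquad V(s,\cdot):=\big(Mf^{m_0}(s,\cdot)\big)^{\frac1{m_0}} .
$$
Since $f$ is continuous in $x$, we have $f\le V\le\sup f$.

\begin{proof}[Proof of \eqref{V1}]
Fix a ball of radius $R$, and split $f^{m_0}$ into its part in the doubled ball and the rest. For the first part, use the boundedness of $M$ in $L^{m/m_0}$. On the given ball, the maximal function of the second part is at most $C[f^{m_0}]_R$. Hence $[V^m]_R\le C[f^m]_R$. For $r\in[\frac\ell2,\ell]$, covering $\R^d$ by balls of radius $\ell^H$ gives $Q_rV^m\le C[V^m]_{\ell^H}$. So \eqref{V1} with $q=m$ follows from the definition of $\mathbf M^m_\delta$. Smaller $q$ follow by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{V2}]
If $|y-y'|\le Ar^H$, then $Q_rV^q(y)\le C_AMV^q(y')$. The Coifman--Rochberg theorem \cite{CR} states that $M\big((Mg)^\nu\big)\le C_{d,\nu}(Mg)^\nu$ pointwise for $0<\nu<1$. Apply it with $g=f^{m_0}$ and $\nu=q/m_0$.
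\end{proof}

\section{Tents as shifts of the noise}

\begin{lemma}\label{param}
Let $0<r\le\ell$. Then
$$
\beta_r=I_{H+\frac12}*g+\iint\chi_v(\cdot-s)\,\pi(dv,ds),
$$
where $g$ is supported in $[0,\ell+2r]$, $\|g\|_2\le Cr^{-H}$, and $\pi$ is a signed measure on $\{v\ge\frac\ell2,\ s\ge0\}$ of total variation at most $Cr/\ell$.
\end{lemma}

\begin{proof}
We use the Riemann--Liouville distributions $I_\nu$, $\nu\in\R$. They are supported in $[0,\infty[$ and satisfy $I_\nu*I_{\nu'}=I_{\nu+\nu'}$, $I_\nu'=I_{\nu-1}$, and $I_0=\delta_0$ (the Dirac mass). Fix $\phi\in C_c^\infty(]-1,1[)$ with $\phi=1$ on $[-\frac12,\frac12]$. Put
$$
k_\ell:=\big(\phi(\cdot/\ell)I_{\frac12-H}\big)',\qquad \sigma:=I_{H-\frac12}*\big((1-\phi)I_{\frac12-H}\big),\qquad \sigma_\ell:=\ell^{-1}\sigma(\cdot/\ell).
$$
Then $k_\ell$ is supported in $[0,\ell]$, and $I_{H+\frac12}*k_\ell=\delta_0-\sigma_\ell$. So, with $g:=k_\ell*\beta_r$,
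$$
\beta_r=I_{H+\frac12}*g+\sigma_\ell*\beta_r .
$$

The Fourier transform of $I_{\frac12-H}$ is a locally integrable function of modulus $|\xi|^{H-\frac12}$. Convolving it with $\hat\phi$ and rescaling, we get
$$
|\hat k_\ell(\xi)|\le C(\ell^{-1}+|\xi|)^{H+\frac12}.
$$
Also $|\hat\beta_r(\xi)|\le Cr(1+r|\xi|)^{-2}$. Since $r\le\ell$ and $H<1$, Plancherel's theorem gives $\|g\|_2\le Cr^{-H}$.

The function $\sigma$ is smooth and vanishes on $]-\infty,\frac12]$. For $u>2$ it equals $-I_{H-\frac12}*(\phi I_{\frac12-H})(u)$, where the second factor has compact support. Hence $|\sigma^{(n)}(u)|\le C_nu^{H-\frac32-n}$ for such $u$. Consequently,
$$
\sigma_\ell=-\int_{\ell/2}^\infty v\,\sigma_\ell''(v)\,\chi_v\,dv,\qquad \int v|\sigma_\ell''(v)|dv\le\frac C\ell .
$$
Take $\pi(dv,ds):=-v\sigma_\ell''(v)\beta_r(s)\,dv\,ds$.
\end{proof}

\section{Absolute continuity of occupation measures}

\begin{lemma}\label{kry}
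Let $X_t=X_0+\int_0^t\mathfrak a_sds+B_t$ and $T'$ be as in Proposition \ref{stab}, and let $e$ be a bond. Fix $n_0>\frac{1+Hd}{1-H}$. Then, for every Borel $f\ge0$,
$$
\E\int_0^{T'}f(s,X^e_s)\,ds\le C_T\Big(1+\E\int_0^{T'}|\mathfrak a^e_s|ds\Big)\|f\|_{L^{n_0}([0,T]\times\R^d)} .
$$
\end{lemma}

\begin{proof}
Replacing $\mathfrak a$ by $\mathfrak a\one_{s\le T'}$, we may assume that $T'=T$. Let $0\le f\in C_c^\infty$. Differentiate $f(s,X_0^e+B^e_s+\int_0^u\mathfrak a^e)$ in $u$, and condition on $\F_u$. By \eqref{cond}, this convolves $f$ with a Gaussian law of variance comparable to $(s-u)^{2H}$. Hence
$$
\E f(s,X^e_s)\le C\|f(s,\cdot)\|_{n_0}\Big(s^{-\frac{Hd}{n_0}}+\int_0^s(s-u)^{-H-\frac{Hd}{n_0}}\,\E|\mathfrak a^e_u|\,du\Big).
$$
Integrate in $s$ and use H\"older's inequality. This is possible because $(H+\frac{Hd}{n_0})n_0'<1$. The left side of the resulting estimate is the integral of $f$ against a finite measure, so the estimate extends to Borel $f$.
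\end{proof}

\end{document}
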